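# A Space-Bounded Universal Property of Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huot and Staton showed that quantum channels arise from isometries by freely adding discarding. Their proof postpones all discards, and so passes through systems much larger than the ones under study. We show that the universal property already holds in bounded space. Equal channels built within dimension $D$ can be proved equal within dimension $12D$. For circuits of any width and length, two extra wires suffice if wires have dimension at least three, and three suffice for qubits. One extra wire does not suffice in general, so the first of these two bounds is optimal.

## 1 Introduction

The main theorem of Huot and Staton [8] identifies the category $\mathbf{CPTP}$ of quantum channels with the affine reflection of the category $\mathbf{Isometry}$. Thus, if two circuits of isometries and discards denote the same channel, the laws of discarding transform one into the other. The transformation runs as follows.

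**Step 1.** Postpone every discard to the end, obtaining two Stinespring dilations.

**Step 2.** Relate the dilations by isometries on their ancillas.

**Step 3.** Absorb these isometries into the final discard.

Step 1 is expensive. A circuit on $w$ wires that discards and reuses a wire $t$ times becomes a circuit on about $w+t$ wires. Shrinking the ancilla after every discard brings this down to $3w$. An argument that dilates the whole circuit cannot do much better, because a generic channel on $n$ wires needs $2n$ ancilla wires.

We give a different transformation, which never dilates the whole circuit.

**Step 1′.** Add one flag wire, recording whether the computation is pending or done.

**Step 2′.** Rewrite the circuit as a *cascade*, which tries the Kraus operators one at a time and raises the flag when one is applied.

**Step 3′.** Relate two cascades by operations on neighbouring Kraus operators.

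*The main theorem* (Theorem 5) bounds the space that this takes, and Theorem 6 gives a lower bound.

| Size of the circuits | Space used by dilation | Sufficient | Not sufficient ($w\ge5$) |
|---|---|---|---|
| dimension $D$ | $D^3$ | $12D$ | |
| $w$ wires of dimension $q\ge3$ | $3w$ | $w+2$ | $w+1$ |
| $w$ qubits | $3w$ | $w+3$ | $w+1$ |

Letting $D$ grow recovers the theorem of [8]. For qubits we do not decide between $w+2$ and $w+3$.

## 2 Preliminaries

Fix a set $\mathbb A$ of allowed dimensions: either all positive integers, or the powers of an integer $q\ge2$. Write $\bar r$ for the least element of $\mathbb A$ that is at least $r$. The object $n\in\mathbb A$ stands for $\mathbb C^n$.

A *channel* is a completely positive trace preserving map. Its *rank* $\operatorname{rk}\Phi$ is the least number of Kraus operators. We put $\operatorname{Ad}K(\rho)=K\rho K^*$, and write an isometry $V$ for its channel $\operatorname{Ad}V$. The partial trace $na\to n$ is $\tau_{n,a}$. A *dilation* of $\Phi:m\to n$ is an isometry $V:m\to na$ with $\Phi=\tau_{n,a}V$.

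We use the following standard facts [15, §2.2].

**Lemma 1.** *Two Kraus lists of equal length for one completely positive map differ by a unitary matrix. Every dilation of $\Phi$ is obtained from a fixed dilation with ancilla dimension $\operatorname{rk}\Phi$ by an isometry on the ancilla.*

**Definition 2 (Bounded models).** Let $D\in\mathbb A$. A *model of bound $D$* in a category $\mathbf C$ is a functor $F$ to $\mathbf C$ from the isometries between allowed dimensions at most $D$, together with morphisms $t_{n,a}:F(na)\to F(n)$ for $na\le D$. These must satisfy

$$t_{n,1}=\mathrm{id},\qquad t_{n,a}\,t_{na,b}=t_{n,ab},\qquad t_{n,b}\,F(V\otimes W)=F(V)\,t_{m,a}\tag{1}$$

for isometries $V:m\to n$ and $W:a\to b$, whenever all dimensions involved are at most $D$.

Let $L_D$ be the category presented by these generators and equations. Models of bound $D$ are then the same as functors $L_D\to\mathbf C$.

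The equations (1) are the laws of a terminal monoidal unit, restricted to dimension $D$. Any wire can be discarded, since swaps are isometries. A morphism of $L_D$ is a circuit that stays within dimension $D$, taken up to derivations that stay within dimension $D$. Equalities between isometries are free.

Partial traces give a model $[\![-]\!]:L_D\to\mathbf{CPTP}$. Its image is the category $\mathbf{Chan}_D$ of channels realisable within dimension $D$.

**Definition 3 (Steps and merges).** A channel $\Phi:m\to n$ is a *step* of $L_D$ if $n\cdot\overline{\operatorname{rk}\Phi}\le D$. Channels $\Phi:m\to n$ and $\Psi:n\to p$ can be *merged* if

$$p\cdot\overline{\operatorname{rk}\Psi}\cdot\overline{\operatorname{rk}\Phi}\le D.$$

In that case $\Phi$, $\Psi$ and $\Psi\Phi$ are all steps, because $n\le p\operatorname{rk}\Psi$.

**Lemma 4.** *The category $L_D$ is presented by one generator $[\Phi]$ for each step, subject to $[\mathrm{id}]=\mathrm{id}$ and to $[\Psi][\Phi]=[\Psi\Phi]$ for pairs that can be merged.*

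*Proof.* Put $[\Phi]=t_{n,a}V$ for any dilation $V$ with $a\in\mathbb A$ and $na\le D$. By Lemma 1, all such dilations arise from one with ancilla dimension $\overline{\operatorname{rk}\Phi}$ by isometries on the ancilla. So (1) makes $[\Phi]$ independent of the choice. If $W:n\to pb$ dilates $\Psi$ and $pba\le D$, then
$$t_{p,b}W\,t_{n,a}V=t_{p,b}\,t_{pb,a}(W\otimes1)V=t_{p,ba}(W\otimes1)V,$$
which is the merge equation.

Conversely, isometries and partial traces are steps. Functoriality and the equations (1) follow by merging each side into a single step. The two translations are inverse on generators. ∎

## 3 Main theorem

For $D\in\mathbb A$ put

$$D^+=\begin{cases}12D&\text{if all dimensions are allowed,}\\ 8D&\text{if }\mathbb A\text{ is the powers of }2,\\ q^2D&\text{if }\mathbb A\text{ is the powers of }q\ge3.\end{cases}$$

**Theorem 5.**

*(i) Parallel morphisms of $L_D$ that denote the same channel become equal in $L_{D^+}$. Equivalently, for every model $F$ of bound $D^+$ in any category $\mathbf C$, exactly one functor $\hat F$ makes this square commute:*

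$$\begin{array}{ccc}L_D&\xrightarrow{\ [\![-]\!]\ }&\mathbf{Chan}_D\\ \downarrow&&\ \ \downarrow{\scriptstyle\hat F}\\ L_{D^+}&\xrightarrow{\ \ F\ \ }&\mathbf C\end{array}$$

*(ii) $\mathbf{Chan}_D$ contains every channel between dimensions at most $D/4$ when all dimensions are allowed, and at most $D/q^2$ when $\mathbb A$ is the powers of $q$.*

The two forms of (i) agree because $L_D\to\mathbf{Chan}_D$ is full and the identity on objects, and $F$ may be the identity functor. The target need not be monoidal, and $F$ need not be defined above dimension $D^+$.

**Theorem 6.** *Let $\mathbb A$ be the powers of any $q\ge2$, and let $D=q^w$ with $w\ge5$. Two parallel morphisms of $L_D$ denote the same channel and remain distinct in $L_{qD}$.*

Theorem 6 is proved in Appendix A. We prepare for Theorem 5 with four lemmas and a proposition.

**Setting.** The case $D=1$ for powers of $q$ is trivial. Otherwise put $(d,\ell)=(D,2)$ if all dimensions are allowed, and $(d,\ell)=(D/q,q)$ if not. We work in $L_{D^+}$. The choice of $D^+$ guarantees the following.

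> (†) Two composable channels whose final target has dimension at most $\ell d$ can be merged if both ranks are at most $\ell$, or if one is at most $2$ and the other at most $3$.

Let $H=\mathbb C^d$ and $X=H\otimes\mathbb C^\ell$. Write $j_sh=h\otimes|s\rangle$ and $\tau=\tau_{d,\ell}$. Split $X=H\oplus Y$ into the *pending* part $H\otimes|0\rangle$ and its complement $Y$, the *done* part.

For $K:H\to Y$, let $K^\downarrow$ be the operator $(h,y)\mapsto(0,Kh)$ on $X$. Let $N:H\to H$ be linear, and let $T=\sum_t\operatorname{Ad}K_t$ be a completely positive map from $H$ to $Y$ with $N^*N+\sum_tK_t^*K_t=1$. Define $E(N,T)$ to be the channel on $X$ with Kraus operators $N\oplus1$ and the $K_t^\downarrow$. Multiplying Kraus operators gives

$$E(N',T')\,E(N,T)=E(N'N,\ T+T'\circ\operatorname{Ad}N).\tag{2}$$

A *cascade* of length $r\ge1$ is a word $e_r\cdots e_1$ with $e_t=[E(N_t,\operatorname{Ad}C_t)]$. Each factor has rank at most $2$. The *signature* of the cascade is $(N;K_1,\dots,K_r)$, where
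$$N=N_r\cdots N_1,\qquad K_t=C_tN_{t-1}\cdots N_1.$$
By (2), the cascade denotes $E(N,\sum_t\operatorname{Ad}K_t)$.

**Lemma 7.** *Every tuple $(N;K_1,\dots,K_r)$ with $N^*N+\sum_tK_t^*K_t=1$ is the signature of a cascade with $\operatorname{ran}N_r=\operatorname{ran}N$. This uses only that $\dim Y\ge d$.*

*Proof.* Put $M_t=(1-\sum_{s\le t}K_s^*K_s)^{1/2}$ for $0\le t<r$, and $M_r=N$. Then
$$M_{t-1}h\mapsto(M_th,K_th)$$
is a well-defined isometry from $R=\operatorname{ran}M_{t-1}$ to $H\oplus Y$.

Since $\operatorname{rank}K_t\le\dim R$ and $\dim Y\ge d$, we can extend it to $H$ by sending $R^\perp$ isometrically into $0\oplus(\operatorname{ran}K_t)^\perp$. Let $N_t$ and $C_t$ be the two components of the extension. Then $N_tM_{t-1}=M_t$, $C_tM_{t-1}=K_t$ and $\operatorname{ran}N_t=\operatorname{ran}M_t$. ∎

**Lemma 8.** *Two cascades with the same $N$ and the same $T=\sum_t\operatorname{Ad}K_t$ are equal in $L_{D^+}$.*

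*Proof.* First suppose that the signatures are equal. We induct on $r$, the case $r=1$ being immediate.

The first $r-1$ factors of the two cascades have signatures $(M;K_1,\dots,K_{r-1})$ and $(M';K_1,\dots,K_{r-1})$. Since $M^*M=M'^*M'$, we have $M'=UM$ for a unitary $U$. Insert $U\oplus1$ and its inverse before the last factor of the second cascade, and merge them into their neighbours. This arranges that $M'=M$.

By induction and Lemma 7, we can replace both prefixes by one prefix whose last factor $e_{r-1}$ has $\operatorname{ran}N_{r-1}=\operatorname{ran}M$. The final pairs $(N_r,C_r)$ and $(N_r',C_r')$ agree on $\operatorname{ran}M$, since both send $Mh$ to $(Nh,K_rh)$. By (2), $e_re_{r-1}$ and $e_r'e_{r-1}$ denote the same channel. Merging shows that they are equal.

In general, appending the identity $E(1,0)$ appends a zero to the signature. So we may assume that the lengths are equal and at least $2$. By Lemma 1 the lists $(K_t)$ differ by a unitary matrix. This matrix is a product of unitaries that each act on two adjacent coordinates.

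Consider one acting on coordinates $t,t+1$. The subword $e_{t+1}e_t$ has signature $(N_{t+1}N_t;\,C_t,\,C_{t+1}N_t)$. Apply the unitary to the last two entries, and realise the result by a cascade of length two, using Lemma 7. The old and new subwords merge to the same step. Substituting one for the other changes the signature of the whole cascade by the given unitary. Repeating this reduces to the first case. ∎

Write $\langle N,T\rangle$ for the common value of these cascades. Concatenation gives the analogue of (2) for $\langle-,-\rangle$. If $T$ has at most two Kraus operators, a merge gives $\langle N,T\rangle=[E(N,T)]$.

Given a channel $\Theta$ on $Y$ with Kraus operators $A_1,A_2$, let $\hat\Theta$ be the channel on $X$ with Kraus operators $1\oplus A_1$ and $0\oplus A_2$.

**Lemma 9.** $[\hat\Theta]\,\langle N,T\rangle=\langle N,\Theta T\rangle\,[\hat\Theta]$ *and* $[\hat\Theta][j_0]=[j_0]$.

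*Proof.* The second equation is a merge. For the first, it suffices by concatenation to treat $T=\operatorname{Ad}C$. Both $\hat\Theta\,E(N,\operatorname{Ad}C)$ and $E(N,\Theta\circ\operatorname{Ad}C)\,\hat\Theta$ have the Kraus operators
$$N\oplus A_1,\qquad 0\oplus A_2,\qquad (A_1C)^\downarrow,\qquad (A_2C)^\downarrow.$$
The factors have ranks at most $(2,2)$ in the first product and $(3,2)$ in the second. By (†), both merge to the same step. ∎

**Lemma 10.** *For each channel $\Xi$ on $H$ of rank at most $\ell$, there are channels $\Theta_1,\dots,\Theta_k$ on $Y$ of rank at most $2$ with $[\hat\Theta_k]\cdots[\hat\Theta_1][j_1]=[j_1][\Xi]$.*

*Proof.* If $\ell=2$, then $Y\cong H$, and we take $\Theta_1=\Xi$.

If $\ell=q\ge3$, let $K_1,\dots,K_q$ be Kraus operators of $\Xi$. Split $Y$ into $H\otimes|1\rangle$ and its complement, which has dimension at least $d$. Apply Lemma 7 to this splitting and the tuple $(0;j_2K_1,\dots,j_2K_q)$. Call the resulting factors $\Theta_1,\dots,\Theta_q$. Let $\Theta_{q+1}$ exchange the flag values $1$ and $2$.

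The channel $\hat\Theta_t\cdots\hat\Theta_1j_1$ has the Kraus operators $j_1M_t,\ j_2K_1,\dots,j_2K_t$, where $M_q=0$. Its rank is therefore at most $q$ for every $t\le q$. By (†), the factors merge one after another into $[j_1\Xi]=[j_1][\Xi]$. ∎

Call a word *thin* if it consists of steps of rank at most $\ell$ between dimensions at most $d$.

**Proposition 11.** *Parallel thin words that denote the same channel are equal in $L_{D^+}$.*

*Proof.* First let $f$ be a thin word in channels on $H$. We claim that
$$[j_1]\,f=\langle0,\ j_1[\![f]\!]\rangle\,[j_0].\tag{3}$$
For the empty word this is the merge $[E(0,\operatorname{Ad}j_1)][j_0]=[j_1]$. If (3) holds for $f$, then Lemmas 10 and 9 give
$$\begin{aligned}[j_1][\Xi]f&=[\hat\Theta_k]\cdots[\hat\Theta_1]\,\langle0,\ j_1[\![f]\!]\rangle\,[j_0]\\&=\langle0,\ \Theta_k\cdots\Theta_1j_1[\![f]\!]\rangle\,[j_0]\\&=\langle0,\ j_1\Xi[\![f]\!]\rangle\,[j_0].\end{aligned}$$
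This proves (3). Since $[\tau][j_1]=\mathrm{id}$, the value of $f$ depends only on $[\![f]\!]$.

We reduce general thin words to this case. Each allowed $m\le d$ has an isometry $\iota_m:m\to d$ and a thin word $\pi_m:d\to m$ with $\pi_m[\iota_m]=\mathrm{id}$. We take $\iota_d=\mathrm{id}$. For powers of $q$, append wires in state $|0\rangle$ and discard them one at a time. Otherwise use the coordinate inclusion, and the rank-two steps $y\to y-1$ that reset the last basis vector to the first.

Replacing $f:m\to n$ by $[\iota_n]f\pi_m$ loses nothing, so assume that $m=n=d$. Each step $\Gamma:y\to y'$ of $f$ has a dilation $y\to y'\ell$, which extends to an isometry $d\to d\ell$. This gives a channel $\tilde\Gamma$ on $H$, of rank at most $\ell$, with $[\tilde\Gamma][\iota_y]=[\iota_{y'}][\Gamma]$. Hence $f$ equals the word formed by the $\tilde\Gamma$. ∎

*Proof of Theorem 5.* (i) Suppose that all dimensions are allowed. Let $\Phi:m\to n$ be a step of $L_D$ of rank $a\ge3$, and put $b=\lceil a/2\rceil$. Dilate $\Phi$ with an ancilla $\mathbb C^b\otimes\mathbb C^2$, and discard the second factor first. This writes $\Phi=\tau_{n,b}\Phi'$ with $\operatorname{rk}\Phi'\le2$ and $nb\le D$. The two factors can be merged, since $2nb\le2D$.

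As $b<a$, induction shows that every morphism of $L_D$ equals a thin word in $L_{D^+}$. Proposition 11 applies.

For powers of $q$, every word is thin except possibly at its input and output, which may occupy all the wires. Appendix B treats these two ends.

(ii) Use the same constructions with $d=\lfloor D/4\rfloor$ or $d=D/q^2$, respectively. By means of $\iota$ and $\pi$, it suffices to realise a channel $\Phi$ on $H$. We have $\Phi=\tau\,E(0,j_1\Phi)\,j_0$. Lemma 7 factors the middle channel into rank-two channels on $X$, and these are steps of $L_D$. ∎

**Corollary 12 (Huot and Staton [8]).** *Every strict symmetric monoidal functor $F$ from $\mathbf{Isometry}$ to a strict symmetric monoidal category with terminal unit extends uniquely to such a functor on $\mathbf{CPTP}$.*

*Proof.* The morphisms $t_{n,a}=F(n)\otimes{!}$ give models of every bound. The functors of Theorem 5 agree where they overlap, and their domains exhaust $\mathbf{CPTP}$. Any monoidal extension sends $\tau_{n,a}$ to $t_{n,a}$, so it equals their union $\hat F$.

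A tensor product of dilations, with its factors permuted, dilates the tensor product of the channels. Naturality of the symmetry then shows that $\hat F$ is monoidal. ∎

## 4 Discussion and outlook

**Earlier universal properties.** The theorem of [8] has been extended to classical data and topological enrichment [9], to dagger categories through the discard construction [2], and to partial maps [7]. General affine reflections were described, in dual form, by Hermida and Tennent [6]. These works represent a morphism by a single dilation and place no bound on the ancilla. We have found no bound on the width of derivations in this literature. The bound $D^3$ in the introduction comes from keeping the accumulated ancilla minimal, hence of dimension at most $D^2$.

**Relation to quantum circuits.** Complete equational theories for qubit circuits with discarding are known in which every rule acts on at most three qubits [3, 4]. This bounds the size of a rule. The circuits to which the rules are applied may still be wide, because completeness is obtained by postponing discards. Theorem 5 bounds the width needed for the discarding part of such a derivation. It leaves the equalities between isometries to the chosen rule set.

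**Implementing channels with few ancillas.** Realising a channel by successive two-outcome operations is an established idea [11, 1, 13, 10, 14]. Our cascades are the nested form of this construction, with a flag wire in place of a classical record. We therefore claim no novelty for Theorem 5(ii). The new content is that the *relations* between such implementations can also be derived in small space, together with the lower bound.

Factorisations of channels were studied by Wolf and Cirac [16]. The space cost of removing intermediate measurements from a computation is studied in [5, 17], which do not concern derivations.

**Summary and directions.** For wires of dimension at least three and width at least five, the overhead in the universal property is exactly two wires. For qubits it is two or three. Our proof uses the third qubit only once, for the merge of ranks $(3,2)$ in Lemma 9. We have not optimised the constant $12$, and we make no claim about the length of derivations.

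## References

1. E. Andersson, D. K. L. Oi. Binary search trees for generalized measurements. *Phys. Rev. A* 77, 052104 (2008).
2. T. Carette, E. Jeandel, S. Perdrix, R. Vilmart. Completeness of graphical languages for mixed states quantum mechanics. ICALP 2019. arXiv:1902.07143.
3. A. Clément, N. Delorme, S. Perdrix, R. Vilmart. Quantum circuit completeness: extensions and simplifications. CSL 2024. arXiv:2303.03117.
4. A. Clément, N. Delorme, S. Perdrix. Minimal equational theories for quantum circuits. LICS 2024. arXiv:2311.07476.
5. B. Fefferman, Z. Remscrim. Eliminating intermediate measurements in space-bounded quantum computation. STOC 2021.
6. C. Hermida, R. D. Tennent. Monoidal indeterminates and categories of possible worlds. *Theoret. Comput. Sci.* 430 (2012).
7. C. Heunen, R. Kaarsgaard. Bennett and Stinespring, together at last. QPL 2021.
8. M. Huot, S. Staton. Universal properties in quantum theory. QPL 2018, EPTCS 287 (2019).
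9. M. Huot, S. Staton. Quantum channels as a categorical completion. LICS 2019. arXiv:1904.09600.
10. R. Iten, R. Colbeck, M. Christandl. Quantum circuits for quantum channels. arXiv:1609.08103.
11. S. Lloyd, L. Viola. Engineering quantum dynamics. *Phys. Rev. A* 65, 010101 (2001).
12. M. Marcus, B. N. Moyls. Transformations on tensor product spaces. *Pacific J. Math.* 9 (1959).
13. C. Shen et al. Quantum channel construction with circuit quantum electrodynamics. arXiv:1611.03463.
14. F. Ticozzi, L. Viola. Quantum and classical resources for unitary design of open-system evolutions. arXiv:1704.01486.
15. J. Watrous. *The Theory of Quantum Information*. Cambridge University Press, 2018.
16. M. M. Wolf, J. I. Cirac. Dividing quantum channels. *Comm. Math. Phys.* 279 (2008).
17. M. Zhandry. The space-time cost of purifying quantum computations. ITCS 2024.

## A One extra wire is not enough

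We prove Theorem 6. Put $d=q^{w-1}\ge q^4$, $k=d^2+1$ and $[k]=\{1,\dots,k\}$. We work in $L_{qD}=L_{q^2d}$, and write $\tau=\tau_{d,q}$.

For $i\in[k]$, choose unit vectors $u_{i,1},\dots,u_{i,d}\in\mathbb C^q$. Let $G_i$ be the matrix with entries $\langle u_{i,t},u_{i,s}\rangle$. Entrywise multiplication by $G_i$ is a channel $\Gamma_i$ on $\mathbb C^d$, with dilation $|s\rangle\mapsto|s\rangle\otimes u_{i,s}$. It is a step of $L_D$.

For $I\subseteq[k]$, let $G_I$ be the entrywise product of the $G_i$ with $i\in I$, and let $\Gamma_I$ be its channel. Quotients of matrices are also entrywise. The Choi matrix of an entrywise multiplier is its matrix padded with zeros, so the two have equal rank.

**Lemma 13.** *The following open conditions can be satisfied simultaneously.*

- *(G1) No $G_i$ has a zero entry.*
- *(G2) For disjoint $A,B\subseteq[k]$, the matrix $G_A/G_B$ has rank greater than $q^2$, unless $B=\emptyset$ and $|A|\le2$.*
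- *(G3) For $i\ne j$, no nonzero form of bidegree $(2,2)$ on $\mathbb C^q\times\mathbb C^q$ vanishes at all the points $(u_{i,s},u_{j,s})$.*

*Proof.* The conditions are unaffected by rescaling vectors. After clearing denominators, each instance says that a polynomial in the real coordinates is nonzero. So it suffices to satisfy each instance separately. This is clear for (G1).

For (G2) with $B\ne\emptyset$, make every family constant except one in $B$. Take that family to be $(1,z_s,0,\dots,0)$ with distinct $z_s>0$. The Cauchy matrix $(1+z_sz_t)^{-1}$ has rank $d>q^2$.

For (G2) with $B=\emptyset$ and $|A|\ge3$, let three families in $A$ run through all triples of basis vectors, and keep the others constant. This gives rank $q^3$.

For (G3), the forms span a space of dimension $(q(q+1)/2)^2\le d$. Each successive point can be chosen to reduce the dimension of the forms that still vanish. ∎

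Assume these conditions. Every $\Gamma_I$ is invertible as a linear map, by (G1). By (G3), the vectors $\bigotimes_{i\in A}u_{i,s}$ span $(\mathbb C^q)^{\otimes|A|}$ when $|A|\le2$. Together with (G2), this shows that $G_I/G_J$ has rank at least $2$ whenever $I\ne J$.

**Lemma 14.** *Let $\Psi,\Lambda$ be channels on $\mathbb C^d$ of rank at most $q$, with $\Psi\Lambda=\Gamma_A$ and $|A|\le2$. Then $\Lambda=U\Gamma_{A'}$ for a unitary $U$ and some $A'\subseteq A$.*

*Proof.* The map $\Psi$ is injective, so it cannot send a mixed state to a pure state. Hence the states $\Lambda(|s\rangle\langle s|)$ are pure. They are mutually orthogonal, since their images under $\Psi$ are.

After moving a unitary between the factors, both channels fix every $|s\rangle\langle s|$, and so have diagonal Kraus operators. Thus $\Lambda$ and $\Psi$ are the multipliers given by unit vectors $v_s\in\mathbb C^q$ and $v'_s\in\mathbb C^q$. Equality of Gram matrices gives an isometry
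$$J:(\mathbb C^q)^{\otimes|A|}\to\mathbb C^q\otimes\mathbb C^q,\qquad J\Big(\bigotimes_{i\in A}u_{i,s}\Big)=v_s\otimes v'_s.$$
View the values of $J$ as $q\times q$ matrices. Their $2\times2$ minors are quadratic forms that vanish at these points. By (G3), $J$ sends every product vector to a product vector.

If $A=\emptyset$, the $v_s$ agree up to phase.

If $|A|=1$, the range of $J$ is a $q$-dimensional space of product vectors. It is therefore $\mathbb C^q\otimes e$ or $e\otimes\mathbb C^q$ for some vector $e$.

If $|A|=2$, we use the theorem of Marcus and Moyls [12]: a linear map on complex $q\times q$ matrices that preserves rank one is $Z\mapsto PZQ$ or $Z\mapsto PZ^{\mathsf T}Q$, with $P,Q$ invertible. Since $J$ is unitary, it is a tensor product of unitaries, possibly followed by the swap.

In every case the family $v_s$ is, up to phases, either constant or a unitary image of a family $u_{i,s}$ with $i\in A$. The phases can be absorbed into $U$. ∎

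Consider a word of steps that denotes $\Gamma_{[k]}$. A *cut* is a position between two steps, or at either end. It factors $\Gamma_{[k]}=SP$ into a prefix $P$ and a suffix $S$. Since $P$ is injective, the cut has dimension $d$, $qd$ or $q^2d$.

Call a cut *good* if it has dimension $q^2d$, or if one of the following holds for some $I\subseteq[k]$, with complement $I^c$.

- (P) $P=V\Gamma_I$ for an isometry $V$.
- (S) The dimension is $qd$, and $S=\Gamma_{I^c}\,\tau\,U$ for a unitary $U$.

At dimension $d$, condition (P) is equivalent to $S=\Gamma_{I^c}V^*$. Note also that every channel $qd\to d$ of rank at most $q$ has the form $\tau U$, since its dilation is unitary.

**Lemma 15.** *If all cuts of a word are good, the same holds for every word equal to it in $L_{q^2d}$.*

*Proof.* We use the presentation of Lemma 4. Merging steps, or inserting or deleting identities, creates no new factorisation. It remains to consider splitting a step into $\Lambda:x\to y$ followed by $\Psi:y\to z$, where
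$$z\cdot\overline{\operatorname{rk}\Psi}\cdot\overline{\operatorname{rk}\Lambda}\le q^2d.$$
Only the cut at $y$ is new, and we may assume that $y\le qd$.

Steps into dimension $q^2d$ are isometries. If $x=q^2d$, go back to the last cut of smaller dimension and absorb the intervening isometries into $\Lambda$. This does not raise its rank. So we may also assume that $x\le qd$.

*Case 1: $\Lambda$ is an isometry.* If $x=y$, then $\Lambda$ is unitary, and goodness passes from $x$ to $y$. Otherwise $x=d$, and (P) passes to $y$.

*Case 2: $\Psi$ is an isometry and $\Lambda$ is not.* Then $z\le qd$. If $y=z$, goodness passes back from $z$. Otherwise $y=d$, $z=qd$ and $\operatorname{rk}\Lambda\le q$.

If (P) holds at $z$, then $\Psi P_y=V\Gamma_I$. The isometries $\Psi$ and $V$ have the same range, because $\Gamma_I$ is surjective. So $P_y=(\Psi^*V)\Gamma_I$, and the new cut is good.

If (S) holds at $z$, then $S_y=\Gamma_{J^c}(\tau U\Psi)$ for some $J$, and we are in situation (∗) below.

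*Case 3: neither is an isometry.* Then $z=d$ and both ranks are at most $q$. Since the cut at $z$ is good, $S_y=\Gamma_{J^c}\Psi'$ for some $J$, where $\Psi'$ is $\Psi$ followed by a unitary. If $y=qd$, then $\Psi'=\tau U$, so (S) holds. If $y=d$, we are in situation (∗).

(∗) *Here $y=d$ and $S_y=\Gamma_{J^c}\Psi'$, with $\Psi'$ and $\Lambda$ of rank at most $q$.*

Suppose that (P) holds at $x$, say $P_x=V\Gamma_I$. Then $\Psi'(\Lambda V)=\Gamma_J\Gamma_I^{-1}$, and this map has rank at most $q^2$. By (G2), $I\subseteq J$ and $|J\setminus I|\le2$. Lemma 14 gives $\Lambda V=U\Gamma_{A'}$ with $A'\subseteq J\setminus I$. So $P_y=U\Gamma_{I\cup A'}$.

Suppose instead that (S) holds at $x$. Then $\Lambda=\tau U'$ and $S_y\tau U'=\Gamma_{I^c}\tau U$. Both $S_y$ and $\Gamma_{I^c}$ are invertible. Comparing the ranges of the adjoint maps gives
$$U'^*(M_d\otimes1)U'=U^*(M_d\otimes1)U.$$
Automorphisms of $M_d$ are inner, so $\tau U=W\tau U'$ for a unitary $W$. Hence $S_y=\Gamma_{I^c}W$, and the new cut is good. ∎

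*Proof of Theorem 6.* For each $i$, move $u_{i,1}$ along a path with parameter $\theta_i$ on which $|G_i(1,2)|$ is strictly decreasing. Choose $\varepsilon>0$ so small that, for all $\theta,\theta'\in(0,\varepsilon)^k$, conditions (G1)–(G3) hold and
$$\operatorname{rank}\big(G_I(\theta')/G_J(\theta)\big)\ge2\qquad\text{whenever }I\ne J.\tag{4}$$

The continuous map $\theta\mapsto G_{[k]}(\theta)$ takes values in the Hermitian matrices, a real space of dimension $d^2<k$. By invariance of domain it is not injective. Choose $\theta\ne\theta'$ with the same image, and put
$$f=[\Gamma_k(\theta)]\cdots[\Gamma_1(\theta)],\qquad g=[\Gamma_k(\theta')]\cdots[\Gamma_1(\theta')].$$
These morphisms of $L_D$ denote the same channel. All cuts of $f$ are good with respect to $\theta$.

Let $t$ be least with $\theta_t\ne\theta'_t$. If the cut of $g$ after $t$ steps were good, then $\Gamma_{[t]}(\theta')\Gamma_I(\theta)^{-1}$ would be a unitary channel for some $I$. Its matrix would have rank one and unit diagonal, so all its entries would have modulus one.

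By (4), this forces $I=[t]$. But then the $(1,2)$ entry is $G_t(\theta')(1,2)/G_t(\theta)(1,2)$, whose modulus is not one. So $g$ has a cut that is not good, and $f\ne g$ in $L_{qD}$ by Lemma 15. ∎

## B Circuits whose input and output fill all the wires

We complete the proof of Theorem 5(i) for powers of $q$. Here $D=qd$ and $\tau=\tau_{d,q}$. Equalities of words are in $L_{D^+}$.

**Lemma 16.** *Let $f',g':d\to d$ be thin words, and let $U,U'$ be unitaries on $\mathbb C^D$. If $[\![f']\!]\tau U=[\![g']\!]\tau U'$, then $f'[\tau U]=g'[\tau U']$.*

*Proof.* Precomposing with $U^*$, we may assume that $U=1$. Call the common channel $\Phi$. The commutant of the range of its adjoint is $\mathcal C=\mathcal C_0\otimes M_q$, where $\mathcal C_0$ is the commutant of the range of $[\![f']\!]^*$. We have $\Phi\circ\operatorname{Ad}u=\Phi$ for every unitary $u\in\mathcal C$.

The algebra $\mathcal C$ contains both $1\otimes M_q$ and $U'^*(1\otimes M_q)U'$. Any two unital $*$-homomorphisms from $M_q$ to a finite-dimensional C\*-algebra are unitarily conjugate in it. So there is a unitary $u\in\mathcal C$ for which $U'u^*$ commutes with $1\otimes M_q$. That is, $U'=(W\otimes1)u$ for a unitary $W$.

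It follows that $[\![g']\!]W\tau=\Phi\circ\operatorname{Ad}u^*=[\![f']\!]\tau$. Since $\tau$ is surjective, Proposition 11 gives $g'[W]=f'$. Therefore $g'[\tau U']=f'[\tau][u]$.

It remains to show that $f'[\tau][u]=f'[\tau]$ for all unitaries $u\in\mathcal C$. Those for which this holds form a subgroup.

Take a projection $P\in\mathcal C_0$ and a Hermitian $h\in M_q$, and consider
$$u=e^{iP\otimes h}=P\otimes e^{ih}+(1-P)\otimes1.$$
Let $\Delta$ be the channel with Kraus operators $P$ and $1-P$. Then $[\![f']\!]\Delta=[\![f']\!]$, so $f'=f'[\Delta]$ by Proposition 11. Also $\Delta\tau u=\Delta\tau$ as channels, and both sides merge by (†). So $u$ lies in the subgroup.

The elements $P\otimes h$ span the Hermitian part of $\mathcal C$. By the inverse function theorem, the subgroup contains a neighbourhood of the identity. The unitary group of $\mathcal C$ is connected, so the subgroup is all of it. ∎

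*End of the proof of Theorem 5(i).* Let $f,g$ be parallel morphisms of $L_D$ that denote the same channel. Every object is a retract of $D$, by appending and discarding wires. So we may assume that $f,g:D\to D$. Write them as words in isometries and discards of single wires.

A word without discards merges to a single unitary step. A word with a discard denotes a non-injective map. So either $f$ and $g$ merge to the same unitary step, or both contain discards.

In the second case, group each discard with the isometries that precede it, and extend the final isometry to one with domain $d$. This gives
$$f=[V]f_1,\quad f_1=f'[\tau U],\qquad g=[V']g_1,\quad g_1=g'[\tau U'],$$
where $f',g':d\to d$ are thin, $U,U'$ are unitary, and $V,V':d\to D$ are isometries.

Let $S\subseteq H$ be the span of the supports of all outputs of $[\![f_1]\!]$. Define $S'$ likewise for $g_1$. Then $VS=V'S'$, so $V'W$ agrees with $V$ on $S$ for some unitary $W$ on $H$. Replace $V'$ by $V'W$ and $g'$ by $[W^*]g'$. Now $[\![f_1]\!]=[\![g_1]\!]$, and Lemma 16 gives $f_1=g_1$.

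We must show that $[V]f_1=[V']f_1$ when $V$ and $V'$ agree on $S$. Choose an orthonormal basis $e_1,\dots,e_d$ of $H$ whose first $s$ vectors span $S$.

Suppose first that $V$ and $V'$ differ only on one vector $e_p$ with $p>s$. Let $R$ be the channel with Kraus operators $1-e_pe_p^*$ and $e_1e_p^*$. It fixes all outputs of $[\![f_1]\!]$, so $f_1=[R]f_1$ by Lemma 16. Moreover $VR=V'R$ as channels. Merging gives $[V]f_1=[V']f_1$.

In general, $V$ can be turned into $V'$ by such changes of one column. Treat $p=s+1,\dots,d$ in order. First replace each column after the $p$-th, one at a time, by a unit vector orthogonal to $V'e_p$ and to all the other current columns. This imposes at most $d$ linear conditions in dimension $D>d$, so it is possible. Then replace the $p$-th column by $V'e_p$.

Every intermediate matrix is an isometry that agrees with $V$ on $S$. Hence $f=g$ in $L_{D^+}$. ∎
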